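\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\fa}{\mathfrak{a}} \newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}} \newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}} \newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}} \newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}} \newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}} \newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}} \newcommand{\aff}{\mathfrak{aff}}
\newcommand{\bR}{\mathbb{R}} \newcommand{\bC}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\an}{\mathrm{an}} \newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Th}{Theorem}[section]
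\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{The irreducible base and the length\\ of a symplectic Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baues and Cort\'es proved that repeated reduction of a symplectic Lie group by isotropic normal subgroups always ends in the same irreducible group, its base. We identify this base and find the optimal bound for the number of steps needed to reach it. The base $\fb$ of a symplectic Lie algebra $\fg$ is computed, without reducing $\fg$, from the action of the abelian subalgebra $[\fg,\fg]^\perp$. As applications, all Frobenius Lie algebras have trivial base, and there is an intrinsic criterion for the existence of Lagrangian subgroups. The base can be reached in $\lfloor(\dim\fg-\dim\fb)/3\rfloor+1$ steps. Over the reals this bound is attained for every base and in every larger even dimension. Over the complex numbers the maximal number of steps has order $\sqrt{\dim\fg}$.
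\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Simply connected Lie groups with a left-invariant symplectic form correspond to \emph{symplectic Lie algebras} $(\fg,\om)$, where $\om$ is a non-degenerate two-cocycle on $\fg$. If $\fj$ is an isotropic ideal of $\fg$, then $\fj^\perp/\fj$ is again a symplectic Lie algebra, the \emph{reduction} of $\fg$ by $\fj$. One calls $\fg$ \emph{irreducible} if it has no non-zero isotropic ideal.

Reduction and the inverse process of double extension go back to Medina and Revoy \cite{MR}. The central result of the theory is the theorem of Baues and Cort\'es \cite[Theorem 3.4]{BC} that all irreducible algebras obtained from $\fg$ by successive reductions are isomorphic. It provides two invariants, the \emph{base} $\fb$ of $\fg$ and the \emph{symplectic length} $sl(\fg)$, which is the least number of reductions leading from $\fg$ to $\fb$. If $\fb=0$, then $\fg$ is called \emph{completely reducible}.

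The real irreducible algebras are by now well understood. Their structure was found in \cite{DM,BC}, with a new proof in \cite{ABD}. Recently A\"it Aissa, El Bourkadi and Mansouri \cite{AEM} classified them up to isomorphism and decided which of them have Lagrangian subalgebras. Eight-dimensional algebras with non-trivial base are studied in \cite{AEMS}. Much less is known about the passage from a general $\fg$ to $\fb$. As far as we know, the base has been accessible only by carrying out a reduction sequence (compare \cite[Theorem 8.2]{AEM}), and the best general estimate for the length is $sl(\fg)\le\frac12\dim\fg$, see \cite[Section 3.3]{BC}. We strengthen the theorem of Baues and Cort\'es in both respects. No solvability or algebraicity is assumed.

\subsection*{Determination of the base}
\paragraph{The toral model}
The orthogonal $\fp=[\fg,\fg]^\perp$ is an abelian subalgebra, which acts on $\fg$ by $\om$-skew maps. Choose a maximal $\fp$-invariant isotropic subspace $I$ of $\fg$. Regarding $I^\perp/I$ as an abelian Lie algebra, we form the metabelian symplectic Lie algebra
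\[ \fm(\fg)=\fp/(\fp\cap\fp^\perp)\ltimes I^\perp/I , \]
which we call the \emph{toral model} of $\fg$. Our first main result, Theorem \ref{thm:base}, states that \emph{$\fg$ and $\fm(\fg)$ have the same base}, and gives an explicit formula for it. Over the reals the only data which enter are the form $\om|_\fp$ and the signatures of the imaginary weight spaces of $\fp$.

\paragraph{Complete reducibility and Lagrangian subgroups}
It follows that $\fg$ is completely reducible whenever $\om$ is exact or $\dim\fg/[\fg,\fg]\le1$ (Corollary \ref{cor:frob}). In particular, every Frobenius Lie algebra has a Lagrangian subalgebra for each of its exact symplectic forms.\footnote{For Lie algebras of algebraic groups this consequence is closely related to Duflo's theory of linear forms of unipotent type \cite[Chapitre I]{Du}.} In general, $\fg$ has a Lagrangian subalgebra if and only if some maximal isotropic subspace of $\fp$ preserves a Lagrangian \emph{subspace} of $\fg$ (Corollary \ref{cor:lag}). For irreducible real algebras this is \cite[Theorem 3.2]{AEM}.

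\subsection*{The symplectic length}
\paragraph{The optimal bound}
Our second main result, Theorem \ref{thm:length}, is the estimate
\[ sl(\fg)\le\Big\lfloor\frac{\dim\fg-\dim\fb}{3}\Big\rfloor+1 . \]
\emph{Over the reals it is attained for every base $\fb$ and every even dimension greater than $\dim\fb$.} The same holds over every field of characteristic $0$ which has a quadratic extension. The proof rests on a description of the reductions of algebras whose isotropic ideals are at most one-dimensional.

\paragraph{The origin of long reduction sequences}
The toral model also determines the length, up to an error $O(\sqrt{\dim\fg})$ whose order is optimal (Theorem \ref{thm:compare} and Example \ref{ex:aff}). Over an algebraically closed field the maximal length therefore has order $\sqrt{\dim\fg}$. In this case we do not determine the best asymptotic constant, which lies between $1$ and $2\sqrt2$. For completely solvable algebras the optimal bound is the derived length, and it is attained by nilpotent algebras (Proposition \ref{prop:nil}).

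\subsection*{Notation and conventions}
\paragraph{Ground field.}
We work in finite dimensions over a field $k$ of characteristic $0$. All symplectic forms are written $\om$, and isomorphisms preserve them. For a subspace $U$ of a symplectic vector space, $U_\red=U/(U\cap U^\perp)$ is the associated symplectic space.

\paragraph{Lie algebras.}
The solvable radical of $\fg$ is $\rad\fg$. A subalgebra of $\gl(V)$ is \emph{decomposable} if it contains the semisimple parts of its elements. We use three standard facts \cite[I \S5.3, I \S6.5, VII \S5.5]{Bou}:
\begin{itemize}
\item[(L1)] $[\fg,\fg]\cap\rad\fg$ acts trivially on every semisimple $\fg$-module.
\item[(L2)] If $V$ is a semisimple module for $\fr\subseteq\gl(V)$, then $\fr$ is reductive and its center consists of semisimple endomorphisms.
\item[(L3)] The derived algebra of a subalgebra of $\gl(V)$ is decomposable. So is every subalgebra generated by decomposable subalgebras.
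\end{itemize}

\paragraph{Symplectic Lie algebras.}
The cocycle condition may be written
\begin{equation}\label{eq:closed}
\om([x,u],v)+\om(u,[x,v])=\om(x,[u,v]) .
\end{equation}
It shows that isotropic ideals are abelian and that the orthogonal of an ideal is a subalgebra. It also shows that $\fp=[\fg,\fg]^\perp$ acts by skew maps and, taking $x,u\in\fp$, that $\fp$ is abelian.

\paragraph{Reduction.}
The zero ideal is allowed in a reduction step. By \cite[Proposition 3.2 and the proof of Proposition 3.3]{BC}, a sequence of $\ell$ reductions from $\fg$ to its base induces such a sequence of $\ell$ steps on every reduction $\bar\fg$ of $\fg$. Thus $\bar\fg$ has the same base as $\fg$, and
\begin{equation}\label{eq:mono}
sl(\bar\fg)\le sl(\fg) .
\end{equation}

\section{Basic concepts}
We introduce a class of metabelian symplectic Lie algebras in which reduction is a matter of linear algebra. We then show that reduction by a maximal isotropic ideal of dimension at most one leads into this class.

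\subsection{Symplectic modules}
A \emph{symplectic module} for a Lie algebra $\fq$ is a symplectic vector space $V$ on which $\fq$ acts by skew maps. It is \emph{anisotropic} if it has no non-zero isotropic submodule. Then every submodule is non-degenerate, so $V$ is semisimple and its space of invariants $V^\fq$ is zero. The following is a standard fact from the theory of Witt groups, compare \cite{QSS}.

\begin{Lem}\label{lem:witt}
If $I$ is a maximal isotropic submodule of $V$, then $I^\perp/I$ is anisotropic. Up to isomorphism it does not depend on $I$.
\end{Lem}
\begin{proof}
The first claim is clear. Let $J$ be another maximal isotropic submodule. The submodule $(I+J)\cap I^\perp=I+(J\cap I^\perp)$ is isotropic, hence equal to $I$. Taking orthogonals gives $(I^\perp\cap J^\perp)+I=I^\perp$. So $I^\perp/I\cong(I^\perp\cap J^\perp)_\red$, which is symmetric in $I$ and $J$.
\end{proof}

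We call $V^\an_\fq=I^\perp/I$ the \emph{anisotropic kernel} of $V$. It does not change if $V$ is replaced by $J^\perp/J$ for an isotropic submodule $J$. In particular, $(V^\an_\fq)^\an_{\fq'}\cong V^\an_{\fq'}$ for every subalgebra $\fq'\subseteq\fq$.

\paragraph{Rotation modules}
Suppose that $F=k(\iota)$ is a quadratic extension with $\iota^2\in k$, and put $\om(a+b\iota,a'+b'\iota)=ab'-a'b$. For $\fq$ abelian and $0\ne\lambda\in\fq^*$, let $F_\lambda$ be the symplectic module $F$ on which $x\in\fq$ acts as multiplication by $\lambda(x)\iota$. It is irreducible, and $F_\lambda$, $F_\mu$ are isomorphic as modules only if $\mu=\pm\lambda$. The graph of conjugation is a Lagrangian submodule of $F_\lambda\oplus F_{-\lambda}$.

\paragraph{Signatures}
Let $k=\bR$, $\iota=i$, and let $\fq$ be abelian. For $0\ne\lambda\in\fq^*$, the Hermitian form $-i\om(u,\bar v)$ is non-degenerate on the generalized weight space of $i\lambda$ in $V\otimes\bC$. Let $\sigma(\lambda)$ be its number of positive squares minus its number of negative squares, the \emph{Krein signature} of $\lambda$. Then
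\begin{equation}\label{eq:sign}
V^\an_\fq\;\cong\;\bigoplus_{\sigma(\lambda)>0}\bC_\lambda^{\,\oplus\sigma(\lambda)} .
\end{equation}
Indeed, passing to $I^\perp/I$ reduces each of these Hermitian spaces by an isotropic subspace, which preserves $\sigma$. An anisotropic module is an orthogonal sum of non-degenerate irreducible modules. These are planes with a trace-free action, so they have the form $\bC_\lambda$. Such a summand contributes $\pm1$ to $\sigma(\pm\lambda)$, and $\bC_\lambda$, $\bC_{-\lambda}$ cannot both occur.

\subsection{Toral symplectic Lie algebras}
Let $\fh$ be a symplectic Lie algebra and $V$ a symplectic $\fh$-module. The semi-direct sum $\fh\ltimes V$, with $V$ an abelian ideal orthogonal to $\fh$, is a symplectic Lie algebra. Every isotropic submodule $I\subseteq V$ is an ideal, with reduction $\fh\ltimes I^\perp/I$.

\begin{Def}
We call $\fh\ltimes V$ \emph{toral} if $\fh$ is abelian and $V$ is semisimple. In this case $V$ is called \emph{elliptic} if no element of $\fh$ has a non-zero eigenvalue in $k$ on $V$.
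\end{Def}

In a toral algebra every element of $\fh$ acts semisimply. Its eigenspaces for non-zero eigenvalues are isotropic submodules, so anisotropic modules are elliptic.

\begin{Lem}\label{lem:toral}
Let $\fh\ltimes V$ be toral, and let $K\subseteq\fh$ be the kernel of the action on $V$.
\begin{enumerate}
\item The isotropic ideals are the sums of an isotropic subspace of the center $K\oplus V^\fh$ and an isotropic submodule of $\fh V$. In particular, $\fh\ltimes V$ is irreducible if and only if $V$ is faithful and anisotropic.\footnote{For $k=\bR$ compare \cite[Theorem 2.3]{AEM}. As pointed out there, repeated weights are possible, which corrects \cite[Theorem 3.16]{BC}.}
\item Let $R\subseteq K$ be a subspace with orthogonal $R^\perp$ in $\fh$, and let $I\subseteq V$ be an isotropic submodule. Then $\fh\ltimes V$ reduces in one step to $(R^\perp)_\red\ltimes I^\perp/I$.
\end{enumerate}
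\end{Lem}
\begin{proof}
An ideal is an $\fh$-submodule, so it splits along $(\fh\oplus V^\fh)\oplus\fh V$. If $x+v$, with $x\in\fh$ and $v\in V$, lies in an isotropic ideal, then $\ad(x+v)^2=0$. Hence $x^2V=0$, and $x\in K$. This gives 1.

For 2., let $L$ be a maximal isotropic subspace of $R$. Then $L=R\cap L^\perp$, so $L^\perp=R^\perp+L$ and $L^\perp/L\cong(R^\perp)_\red$. Now reduce by $L\oplus I$.
\end{proof}

\subsection{Maximal isotropic ideals of dimension at most one}
We need a well-known observation.

\begin{Lem}\label{lem:ss}
A symplectic Lie algebra has no non-zero semisimple ideal.
\end{Lem}
\begin{proof}
A semisimple ideal $\fs$ is complementary to its centralizer, and orthogonal to it by \eqref{eq:closed}. So $\om|_\fs$ is non-degenerate. By Whitehead's lemma $\om|_\fs=\kappa(w,[\,\cdot\,,\cdot\,])$, where $\kappa$ is the Killing form and $w\in\fs$. Since $w$ lies in the kernel of this form, $w=0$. Hence $\fs=0$.
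\end{proof}

The case $\fj=0$ of the next proposition says that irreducible algebras are toral. Over the reals this case is contained in \cite{DM} and \cite[Proposition 3.15]{BC}.

\begin{Prop}\label{prop:rank1}
Let $\fj$ be a maximal isotropic ideal of $\fg$, and suppose $\dim\fj\le1$. Then the reduction $\bar\fg=\fj^\perp/\fj$ is a toral algebra $\fh\ltimes V$, where $V$ is anisotropic, or elliptic and faithful.
\end{Prop}
\begin{proof}
Write $\fj=kz$, $[x,z]=\chi(x)z$ and $\theta(x)=\om(x,z)$. If $z=0$, we take $\chi$, and the form $\beta$ below, to be zero. By \eqref{eq:closed},
\begin{equation}\label{eq:theta}
\theta([x,y])=\theta(x)\chi(y)-\theta(y)\chi(x) .
\end{equation}
So $\fn=\ker\chi\cap\ker\theta$ is an ideal of codimension at most two in $\fg$, and $\bar\fn=\fn/\fj$ has codimension at most one in $\bar\fg$. Let $V$ be maximal among the abelian ideals of $\fg/\fj$ contained in $\bar\fn$. Since $\fj$ is maximal,
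\begin{itemize}
\item[($*$)] $V$ has no non-zero $\om$-isotropic $\fg$-submodule.
\end{itemize}
The bracket of lifts of $u,v\in V$ is $\beta(u,v)z$, for an alternating form $\beta$ on $V$. For $x\in\fg$, equation \eqref{eq:closed} and the Jacobi identity give
\begin{equation}\label{eq:pencil}
\begin{split}
\om(xu,v)+\om(u,xv)&=\theta(x)\,\beta(u,v),\\
\beta(xu,v)+\beta(u,xv)&=\chi(x)\,\beta(u,v).
\end{split}
\end{equation}

\emph{Claim 1. $V$ is non-degenerate for $\om$ and semisimple as a $\fg$-module.}
Let $V_0$ be the kernel of $\beta$ and $V_1$ its $\om$-orthogonal in $V$. Both are submodules by \eqref{eq:pencil}, and $V_0\cap V_1=0$ by ($*$). So $V=V_0\oplus V_1$, with $\om$ non-degenerate on $V_0$ and $\beta$ non-degenerate on $V_1$.

Suppose $V_1\ne0$, so that $z\neq0$ and $\theta\ne0$. On $V_1$ write $\om(u,v)=\beta(Tu,v)$. Then $T$ is self-adjoint for $\beta$, and \eqref{eq:pencil} yields
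\[ xT-Tx=\chi(x)T-\theta(x)\,\mathrm{id} . \]
Taking traces we find $\theta=t\chi$, where $t=\operatorname{tr}T/\dim V_1$. In particular, $t\ne0$ and $\chi\ne0$. The operator $N=T-t\,\mathrm{id}$ satisfies $xN^m-N^mx=m\chi(x)N^m$ for all $m\ge1$. Hence all $N^m$ have trace zero, so that $N$ is nilpotent, and their images are submodules. If $N\ne0$, the image of its last non-zero power is isotropic, because $\om(N^mu,N^mv)=\beta(TN^{2m}u,v)$. This contradicts ($*$). Thus $\om=t\beta$ on $V_1$.

So on each $V_i$ the form $\om$ is non-degenerate, and $\fg$ preserves it up to scalars. The orthogonal in $V_i$ of a submodule is therefore a submodule, and by ($*$) it is a complement. This proves Claim 1.

We now have $\bar\fg=\fh\ltimes V$, with $\fh=V^\perp$. Put $\fh_0=\fh\cap\bar\fn$. This is an ideal of codimension at most one in $\fh$, and $\bar\fn=\fh_0\oplus V$.

\emph{Claim 2. $\fh_0$ acts faithfully on $V$.}
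The centralizer $\fc=(\fc\cap\fh)\oplus V$ of $V$ in $\bar\fn$ is an ideal of $\fg/\fj$, and so is $[\fc,\fc]\subseteq\fh$. If $\rad[\fc,\fc]\ne0$, the last non-zero term of its derived series could be added to $V$, against maximality. So $[\fc,\fc]$ is semisimple, and it vanishes by Lemma \ref{lem:ss}. Maximality now gives $\fc=V$, as claimed.

By (L2) the image $\fr$ of $\fg$ in $\gl(V)$ is reductive. The image of $\fn$ is an ideal of $\fr$ isomorphic to $\fh_0$. Hence $[\fh_0,\fh_0]$ is a semisimple ideal of $\fh$, and is zero. It follows that $\fg$ is solvable, so $\fr$ is abelian and consists of semisimple endomorphisms. Then $[\fh,\fh]\subseteq\fh_0$ acts trivially on $V$ and vanishes by Claim 2. Thus $\bar\fg$ is toral.

An eigenspace of $x\in\fh$ on $V$ for a non-zero eigenvalue is isotropic and $\fr$-invariant. By ($*$), $V$ is elliptic. If $\chi$ vanishes on $\ker\theta$, then $\fh=\fh_0$ acts faithfully. Otherwise \eqref{eq:theta} shows $\fg=\ker\theta+[\fg,\fg]$. Then $\fh$ maps onto $\fr$, and $V$ is anisotropic by ($*$).
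\end{proof}

\section{The irreducible base}
The subalgebra $[\fg,\fg]^\perp$ does not commute with reduction, since $[\bar\fg,\bar\fg]$ can be smaller than the ideal induced by $[\fg,\fg]$. What does survive is that this ideal is closed under Jordan decomposition in a certain affine representation. We use this property to compare $\fg$ with its toral model along a reduction sequence.

\subsection{Splittable subspaces}
The formula $\om(\nabla_xu,v)=-\om(u,[x,v])$ defines a flat torsion-free connection on $\fg$, see \cite[Theorem 6]{Chu}. Equivalently,
\[ \rho:\fg\to\gl(\fg\oplus k),\qquad \rho(x)(u,t)=(\nabla_xu+tx,\,0), \]
is a representation. We call a subspace $\fd\subseteq\fg$ \emph{splittable} if, for all $x\in\fd$, the semisimple part $\rho(x)_s$ lies in $\rho(\fd)$. Given an isotropic ideal $\fj$ and a subspace $\fd$, we write $\bar\fd$ for the image of $\fd\cap\fj^\perp$ in $\bar\fg=\fj^\perp/\fj$.

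\begin{Lem}\label{lem:split}
The ideal $[\fg,\fg]$ is splittable. If $\fd\supseteq[\fg,\fg]$ is splittable and $\fj$ is an isotropic ideal, then:
\begin{enumerate}
\item $\fd+\fj$ is splittable.
\item $\ad x$ is nilpotent for every $x\in\fd\cap\fp$.
\item $\bar\fd$ is splittable in $\bar\fg$ and contains $[\bar\fg,\bar\fg]$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $x\in\fj$ we have $(\ad x)^2=0$, so $\rho(x)$ is nilpotent. Therefore the first assertion and 1.\ follow from (L3).

Let $x\in\fd\cap\fp$ and $\rho(x)_s=\rho(y)$. Since $\ad x$ is skew, $\nabla_x=\ad x$, and $\rho(x)^2(0,1)=([x,x],0)=0$. Hence $\rho(x)_s$ annihilates $(0,1)$, which means $y=0$. This proves 2.

Let $x\in\fd\cap\fj^\perp$. As $\ad x$ preserves $\fj$ and $\fj^\perp$, so does $\nabla_x$. Thus $\rho(x)$ preserves $\fj\oplus0$ and $\fj^\perp\oplus k$. On the quotient it induces $\bar\rho(\bar x)$, where $\bar\rho$ is the representation belonging to $\bar\fg$. Write $\rho(x)_s=\rho(y)$ with $y\in\fd$. This operator is a polynomial in $\rho(x)$, so it preserves both subspaces and induces $\bar\rho(\bar x)_s$. Applying it to $(0,1)$ shows $y\in\fj^\perp$. Hence $\bar\rho(\bar x)_s=\bar\rho(\bar y)$ with $\bar y\in\bar\fd$. The inclusion $[\bar\fg,\bar\fg]\subseteq\bar\fd$ is clear.
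\end{proof}

\subsection{Reduction of models}
Call a subspace $\fq\subseteq\fp$ \emph{admissible} if $\fq^\perp$ is splittable. For instance, $\fp$ is admissible. If $\fq$ is admissible, then $\fq\cap\fq^\perp$ acts nilpotently on $\fg$, by Lemma \ref{lem:split}. As $\fq$ is abelian, $\fq\cap\fq^\perp$ acts trivially on every semisimple subquotient of the $\fq$-module $\fg$. So the following makes sense.

\begin{Def}
Let $\fq$ be admissible. A \emph{model} of $(\fg,\fq)$ is a toral algebra $\fq_\red\ltimes I^\perp/I$, where $I\subseteq\fg$ is an isotropic $\fq$-submodule such that $I^\perp/I$ is semisimple. The \emph{toral model} of $\fg$ is
\[ \fm(\fg)=\fp_\red\ltimes\fg^\an_\fp . \]
\end{Def}

Every model of $(\fg,\fq)$ reduces in one step to $\fq_\red\ltimes\fg^\an_\fq$.

\begin{Prop}\label{prop:model}
Let $\fq$ be admissible, and let $\bar\fg$ be the reduction by an isotropic ideal $\fj$. Then $\bar\fq$ is admissible in $\bar\fg$, and every model of $(\fg,\fq)$ reduces in one step to a model of $(\bar\fg,\bar\fq)$.
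\end{Prop}
\begin{proof}
Put $\fd=\fq^\perp$ and $\fq'=\fq\cap\fj^\perp=(\fd+\fj)^\perp$. The orthogonal of $\bar\fq$ in $\bar\fg$ is $\bar\fd$. By part 3 of Lemma \ref{lem:split}, $\bar\fq$ is admissible.

Let $\fq_\red\ltimes W$ be a model, and let $R$ be the image of $\fq\cap(\fd+\fj)$ in $\fq_\red$. By parts 1 and 2 of Lemma \ref{lem:split}, $R$ acts trivially on $W$. Since $\fq\cap(\fd+\fj)$ is the orthogonal of $\fq'$ in $\fq$, the subspace $R^\perp\subseteq\fq_\red$ is the image of $\fq'$. The surjections $\fq'\to R^\perp$ and $\fq'\to\bar\fq$ preserve $\om$, so they identify $(R^\perp)_\red$ with $\bar\fq_\red$.

Choose a maximal isotropic $\fq$-submodule $J$ of $\fg$ containing $\fj$. By Lemma \ref{lem:witt}, $W^\an_\fq\cong J^\perp/J$. By Lemma \ref{lem:toral}, the model reduces in one step to $\bar\fq_\red\ltimes J^\perp/J$. This is the model of $(\bar\fg,\bar\fq)$ defined by the submodule $J/\fj$.
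\end{proof}

\begin{Th}[Formula for the base]\label{thm:base}
Every symplectic Lie algebra $\fg$ has the same base as its toral model, and $sl(\fm(\fg))\le sl(\fg)+1$. Explicitly, define subspaces
\[ \fp_0=[\fg,\fg]^\perp,\qquad \fp_{i+1}=\fp_i\cap K_i^\perp, \]
where $K_i\subseteq\fp_i$ is the kernel of the action on $\fg^\an_{\fp_i}$, and let $\fp_\infty$ be their intersection. Then the base of $\fg$ is
\[ \fb\;\cong\;(\fp_\infty)_\red\ltimes\fg^\an_{\fp_\infty} . \]
\end{Th}
\begin{proof}
Apply Proposition \ref{prop:model} along a shortest reduction sequence from $\fg$ to $\fb$. It shows that $\fm(\fg)$ reduces in $sl(\fg)$ steps to a model of $(\fb,\fq)$, for some admissible $\fq$. By Proposition \ref{prop:rank1} and Lemma \ref{lem:toral}, $\fb=\fh\ltimes V$ is toral, with $V$ faithful and anisotropic. So $[\fb,\fb]=V$ and $\fq\subseteq\fh$. By Lemma \ref{lem:split}, $\fq^\perp\cap\fh$ acts nilpotently on $V$, hence trivially, hence is zero. Therefore $\fq=\fh$. One more step reduces the model to $\fh\ltimes\fb^\an_\fh\cong\fh\ltimes V=\fb$. This proves the first sentence.

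We claim that $\fp_i\cap\fp_i^\perp\subseteq K_i$, and that $\fm_i=(\fp_i)_\red\ltimes\fg^\an_{\fp_i}$ has base $\fb$. For $i=0$ this has been shown. Assume it for $i$, and let $R$ be the image of $K_i$ in $(\fp_i)_\red$. Then $R^\perp$ is the image of $\fp_{i+1}$, so $(R^\perp)_\red\cong(\fp_{i+1})_\red$. By Lemma \ref{lem:toral}, $\fm_i$ reduces to $(\fp_{i+1})_\red\ltimes\fg^\an_{\fp_i}$, and from there to $\fm_{i+1}$. The claim follows.

Once $\fp_{i+1}=\fp_i$, we have $K_i=\fp_i\cap\fp_i^\perp$. Then $\fm_i$ is irreducible by Lemma \ref{lem:toral}, and so it is the base.
\end{proof}

For $k=\bR$ the theorem is a finite computation with the signatures $\sigma(\mu)$ of the $\fp$-module $\fg$. By \eqref{eq:sign}, the signature $\sigma_i(\lambda)$ of $0\ne\lambda\in\fp_i^*$ is the sum of the $\sigma(\mu)$ with $\mu|_{\fp_i}=\lambda$. The space $K_i$ is the common kernel of those $\lambda$ for which $\sigma_i(\lambda)\ne0$, and
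\[ \fb\;\cong\;(\fp_\infty)_\red\ltimes\bigoplus_{\sigma_\infty(\lambda)>0}\bC_\lambda^{\,\oplus\sigma_\infty(\lambda)} . \]
The iteration cannot be cut off after a fixed number of terms. For the algebra $\fg_{6r+4}$ of Example \ref{ex:long} the chain $(\fp_i)$ has $r+1$ proper inclusions. Nor can one expect to find the base inside $\fg$:

\begin{Ex}[The base need not be a subalgebra]
Let $\fb=\fh\ltimes V\ne0$ be real and irreducible, with $\dim V=2m$. Since $\fh$ acts faithfully, $m\ge2$. Let $\fn=V\oplus\bR z$ be the Heisenberg algebra with $[u,v]=\om(u,v)z$. Let $d$ act by $1$ on $V$ and by $2$ on $z$. Then $\fg=(\fh\oplus\bR d)\ltimes\fn$ carries the symplectic form $\om|_\fh+z^*([\,\cdot\,,\cdot\,])$, and its reduction by $\bR z$ is $\fb$. Abelian subalgebras of $[\fg,\fg]=\fn$ have dimension at most $m+1<\dim[\fb,\fb]$. So $\fb$ does not embed into $\fg$, even as a Lie algebra.
\end{Ex}

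\subsection{Complete reducibility and Lagrangian subalgebras}
\begin{Cor}\label{cor:frob}
The base satisfies $\dim\fb/[\fb,\fb]\le\rank\om|_\fp\le\dim\fg/[\fg,\fg]$. If $\om$ is exact, or if $\dim\fg/[\fg,\fg]\le1$, then $\fg$ is completely reducible and has a Lagrangian subalgebra.
\end{Cor}
\begin{proof}
The inequalities hold since $\fb/[\fb,\fb]\cong(\fp_\infty)_\red$. An exact form vanishes on the abelian subalgebra $\fp$. So in both cases $\fp_\red=0$, and $\fm(\fg)=0$. By \cite[Proposition 3.12]{BC}, $\fg$ has a Lagrangian subalgebra if and only if its base has one.
\end{proof}

\begin{Cor}\label{cor:lag}
A symplectic Lie algebra $\fg$ has a Lagrangian subalgebra if and only if some maximal isotropic subspace $U$ of $[\fg,\fg]^\perp$ preserves a Lagrangian subspace of $\fg$. Over the reals this means that all signatures of the $U$-module $\fg$ vanish.
\end{Cor}
\begin{proof}
Write $\fm(\fg)=\fh\ltimes V$. By Theorem \ref{thm:base} and \cite[Proposition 3.12]{BC}, $\fg$ has a Lagrangian subalgebra if and only if $\fm(\fg)$ has one. The stated condition says that $V^\an_L=0$ for some Lagrangian subspace $L\subseteq\fh$. If it holds, $L$ and an $L$-invariant Lagrangian subspace of $V$ span a Lagrangian subalgebra.

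For the converse we adapt the proof of \cite[Theorem 3.2]{AEM}. Let $\fl\subseteq\fm(\fg)$ be a Lagrangian subalgebra, $C$ its projection to $\fh$, and $B=\fl\cap V$. The orthogonal of $C$ in $\fh$ is $\fl\cap\fh\subseteq C$, so $C$ contains a Lagrangian subspace $L$. The projection of $\fl$ to $V$ is the orthogonal $B^\perp$ of the isotropic $C$-submodule $B$. Thus $\fl/B$ is the graph of a surjection $f:C\to B^\perp/B$, and $xf(y)=yf(x)$ for $x,y\in C$. The expression $\om(xyf(u),f(w))$ is symmetric in $(y,u)$ and alternating in $(u,w)$, so it vanishes. Hence $x^2=0$ on $B^\perp/B$ for all $x\in C$. By semisimplicity $C$ acts trivially there, and $V^\an_L=0$.
\end{proof}

\section{Symplectic length}
We first determine the maximal length in terms of the even number
\[ \delta(\fg)=\dim\fg-\dim\fb . \]
We then compare the length of $\fg$ with that of its toral model.

\subsection{The optimal bound}
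\begin{Lem}\label{lem:count}
Let $\fg=\fh\ltimes V$ be toral.
\begin{enumerate}
\item If $V$ is anisotropic, then $3\,sl(\fg)\le\delta(\fg)+2$.
\item If $V$ is elliptic and faithful, then $3\,sl(\fg)\le\delta(\fg)+1$.
\end{enumerate}
\end{Lem}
\begin{proof}
We prove both statements by induction on $\delta=\delta(\fg)$. We may assume $\delta>0$, and we use Lemma \ref{lem:toral}.

In case 1 the kernel $K$ of the action is non-zero. So $\fg$ reduces to the smaller algebra $(K^\perp)_\red\ltimes V$, which falls under case 2. Thus $3\,sl(\fg)\le3+(\delta-2)+1$.

In case 2 a maximal isotropic submodule $I\subseteq V$ is non-zero, and $\fh\ltimes I^\perp/I$ falls under case 1. If $\dim I\ge2$, we get $3\,sl(\fg)\le3+(\delta-4)+2$. If $\dim I=1$, the modules $I$ and $V/I^\perp$ are trivial, since $V$ is elliptic. By semisimplicity $I^\perp/I$ is then faithful. So the reduction is irreducible, $sl(\fg)=1$ and $\delta=2$.
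\end{proof}

In the following family the two kinds of steps are forced to alternate.

\begin{Ex}[Metabelian, of maximal length]\label{ex:long}
Let $F$ be a quadratic extension of $k$. Let $\fh_r$, $r\ge0$, be the abelian Lie algebra with symplectic basis $e_0,f_0,\dots,e_r,f_r$. For $v\in\fh_r$ write $F_v=F_{\om(v,\cdot)}$. Put
\[ V_r=F_{e_0}\oplus\bigoplus_{i=1}^r\big(F_{f_{i-1}}\oplus F_{e_i-f_{i-1}}\big), \]
and let $H_r$ be the symplectic plane on which $x\in\fh_r$ acts by $\om(f_r,x)\operatorname{diag}(1,-1)$. We define a toral algebra $\fg_\delta$ in every even dimension $\delta>0$. Let $\fg_2$ be abelian, and let
\begin{align*}
\fg_{6r+4}&=\fh_r\ltimes V_r,\\
\fg_{6r+6}&=\fh_r\ltimes(V_r\oplus H_r),\\
\fg_{6r+8}&=\fh_r\ltimes(V_r\oplus F_{f_r}\oplus F_{-f_r}).
\end{align*}
The $2r+1$ vectors which define $V_r$ form a basis of $e_r^\perp$. So the irreducible summands of $V_r$ are pairwise non-isomorphic, $V_r$ is anisotropic, and the kernel of the action on it is $ke_r$. Lemma \ref{lem:toral} now gives all non-zero isotropic ideals.
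\begin{itemize}
\item In $\fg_{6r+4}$ the only one is $ke_r$. The reduction is $\fg_{6r+2}$.
\item In $\fg_{6r+6}$ and $\fg_{6r+8}$ the center is trivial, and the added summand has no composition factor in common with $V_r$. The non-zero isotropic ideals are the Lagrangian submodules of this summand. They exist, and each has reduction $\fg_{6r+4}$.
\end{itemize}
Hence all $\fg_\delta$ are completely reducible. Starting from $sl(\fg_2)=1$ we obtain
\[ sl(\fg_{6r+4})=2r+2,\qquad sl(\fg_{6r+6})=sl(\fg_{6r+8})=2r+3 . \]
That is, $sl(\fg_\delta)=\lfloor\delta/3\rfloor+1$.
\end{Ex}

\begin{Th}[Optimal bound for the length]\label{thm:length}
Every symplectic Lie algebra $\fg$ with base $\fb$ satisfies
\[ sl(\fg)\le\Big\lfloor\frac{\dim\fg-\dim\fb}{3}\Big\rfloor+1 . \]
If $k$ has a quadratic extension, in particular if $k=\bR$, then equality occurs for every irreducible $\fb$, including $\fb=0$, and in every even dimension greater than $\dim\fb$.
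\end{Th}
\begin{proof}
We show $3\,sl(\fg)\le\delta+3$ by induction on $\delta=\delta(\fg)$. Let $\delta>0$. If $\fg$ has an isotropic ideal of dimension at least two, then $3\,sl(\fg)\le3+(\delta-4)+3$. Otherwise it has a maximal isotropic ideal of dimension one. Then Proposition \ref{prop:rank1} and Lemma \ref{lem:count} give $3\,sl(\fg)\le3+(\delta-2)+2$.

For the equality, write $\fb=\fh\ltimes V$ and consider the orthogonal product $\fg_\delta\times\fb$. It is toral, and its center lies in $\fg_\delta$. The anisotropic module $V$ has no composition factor in common with $\fg_\delta$, on which $\fh$ acts trivially. By Lemma \ref{lem:toral}, all isotropic ideals of the product lie in $\fg_\delta$. As this holds for every $\delta$, the product has base $\fb$ and length $sl(\fg_\delta)$.
\end{proof}

\subsection{Comparison with the toral model}
The extremal examples are toral. We show next that every symplectic Lie algebra reduces to a toral one in comparatively few steps. Say that a Lie algebra $\fl$, possibly of infinite dimension over $k$, \emph{controls} $\fh$ if there is a homomorphism $\fh\to\fl$ which is injective on $[\fh,\fh]$.

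\begin{Lem}\label{lem:control}
Let $\fh$ be a symplectic Lie algebra controlled by $\fl$, let $V$ be a semisimple symplectic $\fh$-module, and let $\fe$ be an abelian ideal of $\fl$. Then $\fh\ltimes V$ reduces in two steps to an algebra $\fh'\ltimes V'$, where $\fh'$ is controlled by $\fl/\fe$ and $V'$ is semisimple.
\end{Lem}
\begin{proof}
Let $\varphi:\fh\to\fl$ be the given homomorphism. The ideal $\fa=[\fh,\fh]\cap\varphi^{-1}(\fe)$ is abelian, so it acts trivially on $V$ by (L1). Let $\fa^\perp$ be its orthogonal in $\fh$. By \eqref{eq:closed}, $\fj=\fa\cap\fa^\perp$ is an isotropic ideal of $\fh\ltimes V$. The reduction is $\fh'\ltimes(\fa/\fj\oplus V)$, with $\fh'=\fa^\perp/\fj$. A second step replaces the module by its anisotropic kernel. Finally, $\varphi$ induces a homomorphism $\fh'\to\fl/\fe$. It is injective on $[\fh',\fh']$, since $[\fa^\perp,\fa^\perp]\cap\varphi^{-1}(\fe)\subseteq\fj$.
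\end{proof}

Let $s$ be the derived length of $\rad\fg$. Let $\nu\ge1$ be the least integer such that, over the algebraic closure $\bar k$, the algebra $\fg/\rad\fg$ has a faithful module which is a direct sum of modules of dimension at most $\nu$. For $\fg\neq0$ we have $s\le\log_2\dim\fg+2$, and the list of simple Lie algebras shows $\nu\le\max(248,\sqrt{2\dim\fg}+1)$.

\begin{Th}\label{thm:compare}
Every symplectic Lie algebra satisfies
\[ sl(\fm(\fg))-1\;\le\;sl(\fg)\;\le\;sl(\fm(\fg))+2s+2\nu . \]
In particular, $sl(\fg)\le2\sqrt{2\dim\fg}+O(\log\dim\fg)$ if $\om$ is exact or if $k$ is algebraically closed.
\end{Th}
\begin{proof}
The lower bound is part of Theorem \ref{thm:base}. For the upper bound, start with $\fh=\fl=\fg$ and $V=0$, and apply Lemma \ref{lem:control} along the derived series of $\rad\fg$. After $2s$ steps we reach $\fh\ltimes V$, with $V$ semisimple and $\fh$ controlled by $\fg/\rad\fg$. So $[\fh,\fh]$ acts faithfully on a sum of $\fh$-modules $W_i$ over $\bar k$, each of dimension at most $\nu$.

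We may discard the irreducible $W_i$. Indeed, the kernel of $[\fh,\fh]$ on the remaining ones is an ideal of $\fh$ which meets $\rad\fh$ trivially, by (L1) applied over $\bar k$. It is therefore semisimple, and zero by Lemma \ref{lem:ss}. In each remaining $W_i$ choose a proper submodule $W_i'\ne0$. Let $\fl\subseteq\bigoplus\gl(W_i)$ be the stabilizer of these subspaces, and let $\fe=\bigoplus\operatorname{Hom}(W_i/W_i',W_i')$. Lemma \ref{lem:control} leads to the same situation, with the $W_i$ replaced by the smaller spaces $W_i'$ and $W_i/W_i'$. After at most $\nu-1$ repetitions no module of dimension greater than one is left, and $\fh$ is abelian. Thus $\fg$ reduces in $2s+2\nu-2$ steps to a toral algebra $\fg'=\fh\ltimes V$. Moving $V^\fh$ into $\fh$, we may assume $V=[\fg',\fg']$.

By Proposition \ref{prop:model}, $\fm(\fg)$ reduces successively to a model of $(\fg',\fq)$, for some admissible $\fq\subseteq\fh$, and hence to $\fm'=\fq_\red\ltimes V^\an_\fq$. By Lemma \ref{lem:split}, $R=\fq^\perp\cap\fh$ acts trivially on $V$. So Lemma \ref{lem:toral} reduces $\fg'$ to $\fq_\red\ltimes V$, and one more step gives $\fm'$. With \eqref{eq:mono} we conclude that
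\[ sl(\fg')\le2+sl(\fm')\le2+sl(\fm(\fg)), \]
which proves the upper bound. If $\om$ is exact, then $\fm(\fg)=0$. If $k=\bar k$, every non-zero $\fp$-module has an invariant line, so $\fm(\fg)$ is abelian and has length at most one.
\end{proof}

\begin{Ex}[The square root is necessary]\label{ex:aff}
The algebra $\aff(n)=\gl(n)\ltimes k^n$ admits symplectic forms, compare \cite[Example 3.7]{BC}. Choose any of them. The only non-zero abelian ideal is $k^n$. It is isotropic, by \eqref{eq:closed} with $x$ the identity matrix. The reduction is the kernel of the surjective cocycle $\gl(n)\to(k^n)^*$ defined by $\om$. This cocycle is a coboundary, because the identity acts invertibly. So its kernel is the stabilizer of a non-zero linear form, which is isomorphic to $\aff(n-1)$. Hence $\aff(n)$ has length exactly $n$, in dimension $n(n+1)$. Its toral model is zero, since $\dim\fp=1$.
\end{Ex}

\subsection{Completely solvable and nilpotent algebras}
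Nilpotent algebras of length greater than one were first constructed in \cite{BC}. Their length is in fact unbounded.

\begin{Prop}\label{prop:nil}
A completely solvable symplectic Lie algebra $\fg$ of derived length $s$ satisfies $sl(\fg)\le s$. For every $s\ge1$, equality is attained by a nilpotent algebra.
\end{Prop}
\begin{proof}
Let $\fa$ be the last non-zero term of the derived series, and let $\fj$ be maximal among the isotropic ideals contained in $\fa$. By \eqref{eq:closed}, $\fa\cap\fj^\perp$ is an ideal. If it were larger than $\fj$, complete solvability would give an ideal of dimension $\dim\fj+1$ between the two, and this ideal would be isotropic. So $\fj^\perp/\fj$ embeds into $\fg/\fa$, and the bound follows by induction.

For $s=1$ the abelian plane gives equality. Suppose that $\fh$ is nilpotent with symplectic length and derived length $s$. By Ado's theorem it has a faithful module $W$ on which it acts nilpotently. Every $0\ne x\in\fh$ has non-zero square on $U=W\otimes W$. Indeed, if $x^m\ne0=x^{m+1}$ on $W$, then $x^{2m}$ acts on $U$ as $\binom{2m}{m}x^m\otimes x^m$.

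The symplectic Lie algebra $\fg=\fh\ltimes(U\oplus U^*)$ is nilpotent of derived length at most $s+1$. An element $y$ of an isotropic ideal satisfies $(\ad y)^2=0$, so it lies in $U\oplus U^*$. Thus every reduction of $\fg$ has the form $\fh\ltimes V$. By Engel's theorem $V^\an_\fh=0$, so $\fh\ltimes V$ reduces to $\fh$, and its length is at least $s$ by \eqref{eq:mono}. Hence $sl(\fg)\ge s+1$. By the first part, both lengths of $\fg$ equal $s+1$.
\end{proof}

\end{document}
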